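\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Kbar}{\overline{\mathscr{K}}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\uQ}{\underline{\mathscr{Q}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An elementary proof of the decomposition theorem for Lefschetz modules}
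\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the decomposition theorem of Amini, Huh, and Larson for Lefschetz modules, together with the relative hard Lefschetz theorem and the relative Hodge--Riemann relations. The main point is that the Hodge norm of a linear map commuting with a nef class does not increase as the polarization moves in the direction of that class. This follows from two differentiations and the Cauchy--Schwarz inequality. The proof uses neither the Cattani--Kaplan theorem nor the descent lemma, and it involves no induction on the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a commutative graded $\R$-algebra $A=\bigoplus_{k\ge0}A^k$ of finite dimension, together with a nonempty open convex cone $\K_A\subseteq A^1$. All modules below are finite-dimensional and $\mathbb{Z}$-graded, homomorphisms preserve degrees, and $N[-k]^i=N^{i-k}$. A bilinear form $\Q$ on an $A$-module $M$ is \emph{invariant} if $\Q(ax,y)=\Q(x,ay)$ for all $a\in A$, and it has \emph{degree $d$} if $\Q(M^i,M^j)=0$ for $i+j\ne d$. Following Amini, Huh, and Larson \cite{AHL}, we call $(M,\Q)$ a \emph{Lefschetz module} of degree $d$ over $(A,\K_A)$ when $\Q$ is an invariant symmetric form of degree $d$ and the following hold for all $\eta\in\K_A$ and $k\le d/2$:
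\begin{enumerate}\itemsep 3pt
\item[(PD)] The form $\Q$ is nondegenerate.
\item[(HL)] The map $\eta^{d-2k}\colon M^k\to M^{d-k}$ is bijective.
\item[(HR)] If $x\in M^k$ is nonzero and $\eta^{d-2k+1}x=0$, then $(-1)^k\Q(x,\eta^{d-2k}x)>0$.
\end{enumerate}

Fix such a pair $(M,\Q)$. We call the elements of the closure $\Kbar_A$ \emph{nef}, and we note that $\K_A+\Kbar_A\subseteq\K_A$. Let $B\subseteq A$ be a subalgebra generated by nef elements, and write $\K_B$ for the interior of $\Kbar_A\cap B^1$ in $B^1$. The main theorems of \cite{AHL} describe $M$ as a $B$-module. We recall them now.

For $\ell\in A^1$, the $\R[\ell]$-module $M$ is a direct sum of \emph{strings}, that is, of submodules with a basis $x,\ell x,\dots,\ell^nx$, where $x\in M^k$ and $\ell^{n+1}x=0$. The \emph{level} of such a string is $n+2k$, the sum of its lowest and highest degrees. The \emph{perverse filtration} $P(\ell)$ has as its $j$-th term the sum of the strings of level at most $j$ in the decomposition. It does not depend on the decomposition (Lemma~\ref{lem:formal}).

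\begin{theorem}[Independence]\label{thm:independence}
The filtration $P=P(\ell)$ is the same for all $\ell\in\K_B$, and each $P_j$ is a $B$-submodule of $M$.
\end{theorem}

Set $\Gr^{i,j}=(P_j/P_{j-1})^i$ and $\Gr=\bigoplus_{i,j}\Gr^{i,j}$, so that each $\Gr^{\bullet,j}$ is a $B$-module. By Lemma~\ref{lem:formal}, an element $a\in A^k$ and the form $\Q$ induce
\[
a\,*\colon\Gr^{i,j}\longrightarrow\Gr^{i+k,j+2k}
\quad\text{and}\quad
\uQ\colon\Gr^{i,j}\times\Gr^{d-i,2d-j}\longrightarrow\R.
\]
We extend $\uQ$ by zero to a symmetric form on $\Gr$, and we set $\K_{A/B}=\K_A+B^1$.

\begin{theorem}[Relative hard Lefschetz]\label{thm:RHL}
If $\eta\in\K_{A/B}$ and $j\le d$, then $\eta^{d-j}*$ maps $\Gr^{\bullet,j}$ bijectively onto $\Gr^{\bullet+d-j,2d-j}$.
\end{theorem}

\begin{theorem}[Relative Hodge--Riemann]\label{thm:RHR}
Let $\eta\in\K_{A/B}$, $\ell\in\K_B$, and $2i\le j\le d$. If $x\in\Gr^{i,j}$ is nonzero and satisfies $\eta^{d-j+1}*x=0$ and $\ell^{j-2i+1}x=0$, then
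\[
(-1)^i\uQ(x,\eta^{d-j}*\ell^{j-2i}x)>0.
\]
\end{theorem}

Now take a graded subalgebra $C$ with $B\subseteq C\subseteq A$ such that $CP_j\subseteq P_j$ for all $j$ and $C^1$ is spanned by nef elements. We do not require $C$ to be generated in degree one. Define $\K_C$ in the same way as $\K_B$, and write
\begin{equation}\label{eq:decomposition}
M\simeq\bigoplus_\alpha\bigoplus_k N_\alpha[-k]^{\oplus m(\alpha,k)},
\end{equation}
where the $N_\alpha$ are pairwise nonisomorphic indecomposable $C$-modules, and $N_\alpha$ has lowest degree $0$ and highest degree $d(\alpha)$.

\begin{theorem}[Decomposition package]\label{thm:main}
The following hold for all $\alpha$ and $\beta$.
\begin{enumerate}\itemsep 3pt
\item The algebra $\Hom_C(N_\alpha,N_\alpha)$ is isomorphic to $\R$, $\mathbb{C}$, or $\mathbb{H}$.
\item If $d(\alpha)\le d(\beta)+2k$ and $(\beta,k)\ne(\alpha,0)$, then $\Hom_C(N_\alpha,N_\beta[-k])=0$.
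\item The $C$-invariant symmetric forms of degree $d(\alpha)$ on $N_\alpha$ are the real multiples of a single nondegenerate form $\Q_\alpha$.
\item For exactly one sign $\epsilon_\alpha$, the pair $(N_\alpha,\epsilon_\alpha\Q_\alpha)$ is a Lefschetz module of degree $d(\alpha)$ over $(C,\K_C)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is \cite[Theorem 1.12]{AHL}, and its case $C=B$ is \cite[Theorems 1.2--1.5]{AHL}. Theorems~\ref{thm:RHL} and~\ref{thm:RHR} are \cite[Theorems 1.7 and 1.9]{AHL}. The corollaries stated alongside them are recovered in Remark~\ref{rem:corollaries}.

The original proof imports two theorems from the theory of degenerating Hodge structures in several variables. The theorem of Cattani and Kaplan \cite[Theorem 3.3]{CK} gives Theorem~\ref{thm:independence}. The descent lemma \cite{CKS,KK,Cat} drives a simultaneous induction for Theorems~\ref{thm:RHL} and~\ref{thm:RHR}, which is closed by a signature computation. The later noncommutative extension \cite{AE} takes these results as its input. The proof below needs only linear algebra, one-variable calculus, the finite-dimensional representations of $\mathfrak{sl}_2$, the Krull--Schmidt theorem, and Frobenius' classification of real division algebras.

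In Section~\ref{sec:perverse}, we collect the formal properties of the perverse filtration. In Section~\ref{sec:norm}, we prove a monotonicity lemma for the Hodge norms of $\eta+t\ell$, where $\eta\in\K_A$ and $\ell$ is nef. It shows that $P(\ell)$ records the growth of these norms as $t\to\infty$, and it gives Theorem~\ref{thm:independence}. In Section~\ref{sec:relative}, we rescale $M$ so that the Hodge--Riemann relations for $\eta+t\ell$ converge to Theorem~\ref{thm:RHR}, and we deduce Theorem~\ref{thm:RHL}. In Section~\ref{sec:proof}, we observe that $e^\eta P_{2d-j-1}$ is a complement to $P_j$ and prove Theorem~\ref{thm:main}.

The closest precedent for the method is the proof by Sabbah and Schnell of Schmid's norm estimates \cite[Theorem 6.6]{Schmid}, which builds on work of Simpson \cite{Simpson}. From \cite[Sections 2.3 and 2.5]{SS} we borrow the plan of bounding the norm of an invariant homomorphism by convexity, comparing with an $\mathfrak{sl}_2$-model, and then rescaling. Proposition~\ref{prop:estimate} is a special case of Schmid's estimates. In our setting the squared norms are rational functions of one real variable, and this makes Simpson's basic estimate and the orbit theorems unnecessary. Approximating a nef class by ample classes is also a step in the work of de Cataldo and Migliorini \cite{dCM}. That relative hard Lefschetz splits the filtration is Deligne's criterion \cite{Deligne}, for which we give a proof without induction. The final deduction of Theorem~\ref{thm:main} follows \cite[Section 6]{AHL}, except that the uniqueness of $\Q_\alpha$ comes from the spectral theorem.

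\section{The perverse filtration}\label{sec:perverse}

The material in this section is standard and involves no positivity.

\subsection{Pure modules}\label{sec:pure}

We call an $\R[\ell]$-module $U$ \emph{pure of degree $j$} if $\ell^{j-2i}\colon U^i\to U^{j-i}$ is bijective for all $i\le j/2$. Equivalently, $U$ is a direct sum of strings of level $j$. The shift $U[-k]$ is then pure of degree $j+2k$.

Let $H$ act on $U^i$ by $2i-j$. By the representation theory of $\mathfrak{sl}_2$, the module $U$ is pure of degree $j$ if and only if there is an operator $\Lambda$ of degree $-1$ with $[\ell,\Lambda]=H$. In that case, call $x\in U^k$ \emph{primitive} if $n=j-2k\ge0$ and $\ell^{n+1}x=0$. For such $x$ and $0\le s\le n$, the \emph{lowering operator} $\Lambda$ and the \emph{Weyl element} $w=e^{-\Lambda}e^{\ell}e^{-\Lambda}$ satisfy
\begin{equation}\label{eq:sl2}
\Lambda\ell^sx=s(n-s+1)\,\ell^{s-1}x
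\quad\text{and}\quad
w\ell^sx=(-1)^s\frac{s!}{(n-s)!}\,\ell^{n-s}x.
\end{equation}
By these formulas, a homomorphism between pure modules of the same degree commutes with $\Lambda$ and $w$. Its kernel and image are therefore pure of that degree. In particular, a direct summand of a pure module is pure.

\begin{lemma}\label{lem:vanishing}
If $U$ and $U'$ are pure of degrees $j<j'$, then every homomorphism $U\to U'$ is zero. In particular, no nonzero operator of degree $-1$ on $U$ commutes with $\ell$.
\end{lemma}

\begin{proof}
A primitive element of $U^k$ is killed by $\ell^{j'-2k}$, which is injective on $(U')^k$. For the second statement, take $U'=U[-1]$.
\end{proof}

\subsection{Uniqueness and duality}

\begin{lemma}\label{lem:formal}
Let $\ell\in A^1$, and set $P=P(\ell)$.
\begin{enumerate}\itemsep 3pt
\item $P$ is the only finite increasing filtration of $M$ by $\R[\ell]$-submodules whose $j$-th quotient is pure of degree $j$ for every $j$.
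\item $A^kP_j\subseteq P_{j+2k}$.
\item $P_j^\perp=P_{2d-j-1}$, so $\uQ$ is well defined and pairs $\Gr^{i,j}$ perfectly with $\Gr^{d-i,2d-j}$.
\item Let $\ell'\in A^1$. If $\ell'$ preserves $P(\ell)$ and $\ell$ preserves $P(\ell')$, then $P(\ell)=P(\ell')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U$ and $U'$ carry filtrations $F$ and $F'$ of the kind described in (1). Then $F_j$ is an iterated extension of pure modules of degrees at most $j$, and $U'/F'_j$ is an iterated extension of pure modules of degrees greater than $j$. By Lemma~\ref{lem:vanishing}, every homomorphism $U\to U'$ maps $F_j$ into $F'_j$. Applied to the identity of $M$, this gives (1). Applied to $a\colon M[-k]\to M$, it gives (2).

For (3), set $F_j=P_{2d-j-1}^\perp$. Then $F_j/F_{j-1}$ is dual to $P_{2d-j}/P_{2d-j-1}$, with degree $i$ paired against degree $d-i$. It is therefore pure of degree $j$, and $F=P$ by (1).

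For (4), set $\ell_s=(1-s)\ell+s\ell'$, which preserves $P(\ell)$. The determinants of the maps $\ell_s^{j-2i}\colon\Gr^{i,j}\to\Gr^{j-i,j}$ are polynomials in $s$ that are nonzero at $s=0$. By (1), we have $P(\ell_s)=P(\ell)$ for all but finitely many $s$. By symmetry, the same holds with $P(\ell')$ in place of $P(\ell)$.
\end{proof}

\section{The Hodge norm}\label{sec:norm}

\subsection{The Hodge inner product}

We first recall the usual reformulation of the Hodge--Riemann relations.

\begin{lemma}\label{lem:hodge}
Let $U$ be a pure $\R[L]$-module of degree $d$, and let $\Q$ be an invariant symmetric form of degree $d$ on $U$ that satisfies (HR) for $L$. Then
\[
\langle x,y\rangle_L=(-1)^i\Q(x,wy)\qquad(x\in U^i,\ y\in U)
\]
defines an inner product on $U$. In particular, $\Q$ is nondegenerate. For this inner product, $\Lambda$ is the adjoint of $L$ and has operator norm at most $\dim U$.
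\end{lemma}

\begin{proof}
Different degrees are orthogonal. Let $x\in U^k$ and $y\in U^{k'}$ be primitive, and suppose that $L^sx$ and $L^{s'}y$ are nonzero and have the same degree. By \eqref{eq:sl2},
\[
\langle L^sx,L^{s'}y\rangle_L=\frac{s'!}{(d-2k'-s')!}\,(-1)^{k'}\Q(x,L^{d-k-k'}y).
\]
This vanishes if $k\ne k'$, because $L^{d-k-k'}$ kills whichever of $x$ and $y$ has the larger degree. Choose bases of the primitive subspaces that are orthonormal for the forms in (HR). The strings they generate form an orthogonal basis of $U$, with $\|L^sx\|_L^2=s!/(n-s)!$ and $n=d-2k$. If $v_s$ is the unit vector in the direction of $L^sx$, then $Lv_{s-1}=c_sv_s$ and $\Lambda v_s=c_sv_{s-1}$, where $c_s=\sqrt{s(n-s+1)}\le n$.
\end{proof}

\subsection{Monotonicity}

In this subsection, a prime denotes $d/dt$, and a star denotes the adjoint at time $t$.

\begin{definition}
Let $\ell$ be a fixed operator on a finite-dimensional real vector space. Consider a family of inner products $\langle-,-\rangle_t$, for $t\ge t_0$, whose coefficients are rational functions of $t$. Define a self-adjoint operator $Y=Y(t)$ by
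\[
\langle x,y\rangle_t'=-\langle x,Yy\rangle_t\quad\text{for all $x$ and $y$}.
\]
The family is \emph{harmonic for $\ell$} if $Y'=[\ell^*,\ell]$.
\end{definition}

This is a one-variable form of the equation for a harmonic metric; see \cite{Simpson,SS}.

\begin{lemma}\label{lem:harmonic}
If $\eta\in\K_A$ and $\ell$ is nef, then the family $\langle-,-\rangle_{\eta+t\ell}$ on $M$, for $t\ge0$, is harmonic for $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $w$ be attached to $L=\eta+t\ell\in\K_A$. By Lemma~\ref{lem:vanishing}, the linear system $[L,\Lambda]=H$ has a unique solution $\Lambda$ of degree $-1$ for each $t\ge0$. By Cramer's rule, $\Lambda$ is a rational function of $t$ without poles on $[0,\infty)$, and hence so is $w$.

Set $Y=[\ell,\Lambda]$, an operator of degree zero. Since $\ell$ commutes with $L$,
\begin{equation}\label{eq:YL}
[Y,L]=[\ell,[\Lambda,L]]=[H,\ell]=2\ell.
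\end{equation}
Thus the derivation $D(X)=X'-\frac12[Y,X]$ kills both $L$ and $H$. Applying it to $[L,\Lambda]=H$ gives $[L,D(\Lambda)]=0$, so $D(\Lambda)=0$ by Lemma~\ref{lem:vanishing}. As $w$ is a polynomial in $L$ and $\Lambda$, we also have $D(w)=0$. In other words,
\[
\Lambda'=\tfrac12[Y,\Lambda]\quad\text{and}\quad w'=\tfrac12[Y,w].
\]

In the $\mathfrak{sl}_2$-representation $\End_\R(M)$, the operator $\ell$ is either zero or a highest weight vector of weight $2$, and $Y$ is the middle vector of its string. The case $(n,s)=(2,1)$ of \eqref{eq:sl2} gives $wYw^{-1}=-Y$. Hence $w'=-wY$, that is,
\[
\langle x,y\rangle_L'=-\langle x,Yy\rangle_L.
\]
So $Y$ is the operator in the definition, and in particular $Y^*=Y$. The adjoint of \eqref{eq:YL} now reads $[\Lambda,Y]=2\ell^*$. Therefore $\Lambda'=-\ell^*$ and $Y'=[\ell,\Lambda']=[\ell^*,\ell]$.
\end{proof}

For a linear map $f$ between inner product spaces, $\|f\|$ denotes the Hilbert--Schmidt norm $\sqrt{\tr(f^*f)}$. It lies between the operator norm and a multiple of the operator norm that depends only on the dimension.

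\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $V_1$ and $V_2$ be the same vector space equipped with two families of inner products, both harmonic for $\ell$ on $[t_0,\infty)$. If a fixed linear map $f\colon V_1\to V_2$ commutes with $\ell$, then $\|f\|_t$ is a nonincreasing function of $t$.
\end{lemma}

\begin{proof}
Let a pair of operators $X=(X_1,X_2)$ act on $\Hom_\R(V_1,V_2)$ by $X\cdot g=X_2g-gX_1$. This action respects commutators and adjoints. Write $Y=(Y_1,Y_2)$ and $\ell=(\ell,\ell)$, so that $Y'=[\ell^*,\ell]$. The Gram matrices $G_1$ and $G_2$ in a fixed basis satisfy $G_r'=-G_rY_r$. Differentiating $\langle f,g\rangle_t=\tr(G_1^{-1}f^{\mathsf T}G_2g)$ gives
\[
\langle f,g\rangle_t'=-\langle f,Y\cdot g\rangle_t\quad\text{for every fixed $g$}.
\]
We may assume that $f\ne0$. The function $u=\|f\|_t^2$ satisfies $u'=-\langle f,Y\cdot f\rangle_t$ and
\[
u''=\|Y\cdot f\|_t^2-\langle f,Y'\cdot f\rangle_t=\|Y\cdot f\|_t^2+\|\ell^*\cdot f\|_t^2-\|\ell\cdot f\|_t^2.
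\]
The last term is zero by hypothesis. The Cauchy--Schwarz inequality then gives $uu''\ge(u')^2$, so $u'/u$ is nondecreasing. Since $u$ is a rational function, $u'/u$ tends to $0$ as $t\to\infty$. Hence $u'\le0$.
\end{proof}

\subsection{Growth along a nef ray}\label{sec:growth}

Fix $\eta\in\K_A$ and a nef element $\ell$, and set $P=P(\ell)$. Choose a decomposition of $M$ into strings for $\ell$, and let $M^{i,j}$ be the degree $i$ part of the sum of the strings of level $j$. For $t\ge1$, define a Euclidean norm $|\cdot|_t$ on $M$ by declaring the basis formed by the strings $x,\ell x,\dots,\ell^nx$ to be orthogonal, with
\[
|\ell^sx|_t^2=\frac{s!}{(n-s)!}\,t^{n-2s}.
\]
On $M^{i,j}$, we have $|\cdot|_t^2=t^{j-2i}|\cdot|_1^2$. Each string is a pure module with its own operators $H$ and $\Lambda$, and on it $Y=t^{-1}H$ and $\ell^*=t^{-2}\Lambda$ by \eqref{eq:sl2}. Hence $Y'=-t^{-2}H=[\ell^*,\ell]$, and this family is harmonic for $\ell$.

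\begin{proposition}\label{prop:estimate}
There is a constant $c>0$ such that
\[
c^{-1}|x|_t\le\|x\|_{\eta+t\ell}\le c\,|x|_t\quad\text{for all $x\in M$ and $t\ge1$}.
\]
Consequently, as $t\to\infty$, multiplication by $\ell$ satisfies $\|\ell\|_{\eta+t\ell}=O(t^{-1})$, and
\begin{equation}\label{eq:growth}
P_j\cap M^i=\bigl\{x\in M^i \bigm| \|x\|_{\eta+t\ell}^2=O(t^{j-2i})\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:monotone} to the identity map between the two harmonic families, once in each direction. The two consequences are clear for $|\cdot|_t$, so they also hold for $\|\cdot\|_{\eta+t\ell}$.
\end{proof}

\begin{example}
Take $M=A=\R[y,z]/(z^2,y^2-yz)$ with $d=2$ and $\Q(1,yz)=1$, and let $\K_A$ consist of the positive combinations of $y$ and $z$. This is the cohomology of the projective plane blown up at a point. For $\eta=y+z$ and $\ell=z$, the squared Hodge norms at $\eta+t\ell$ are
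\[
\|1\|^2=\frac{2t+3}{2},\qquad \|y\|^2=\frac{2t^2+6t+5}{2t+3},\qquad \|z\|^2=\|yz\|^2=\frac{2}{2t+3}.
\]
The string $1,z$ has level $1$ and the string $y,yz$ has level $3$, in agreement with \eqref{eq:growth}.
\end{example}

A second application of monotonicity replaces the theorem of Cattani and Kaplan.

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Let $\ell\in\K_B$, and let $b$ be one of the nef generators of $B$. We claim that $b$ preserves $P=P(\ell)$. After multiplying $b$ by a small positive number, we may assume that $\ell-b$ is nef. Fix $\eta\in\K_A$. The point $\eta+t\ell$ lies on the ray from $\eta+tb$ in the direction $\ell-b$, and $b$ commutes with $\ell-b$. By Lemmas~\ref{lem:harmonic} and~\ref{lem:monotone} for this ray, followed by Proposition~\ref{prop:estimate} for the nef element $b$,
\[
\|b\|_{\eta+t\ell}\le\|b\|_{\eta+tb}=O(t^{-1}).
\]
For $x\in P_j\cap M^i$, we obtain $\|bx\|_{\eta+t\ell}^2=O(t^{j-2(i+1)})$, so $bx\in P_j$ by \eqref{eq:growth}.

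Thus $B$ preserves $P(\ell)$ for every $\ell\in\K_B$. These filtrations all coincide by Lemma~\ref{lem:formal}(4).
\end{proof}

\begin{corollary}\label{cor:C}
We have $P(\ell')=P$ for every $\ell'\in\K_C$.
\end{corollary}

\begin{proof}
The space $C^1$ preserves $P$ by assumption. It preserves $P(\ell')$ by Theorem~\ref{thm:independence} for the subalgebra generated by $C^1$. Since $\K_B\subseteq C^1$, Lemma~\ref{lem:formal}(4) applies.
\end{proof}

\section{Relative Hodge--Riemann relations and relative hard Lefschetz}\label{sec:relative}

By Theorem~\ref{thm:independence}, the operator $b\,*$ is zero for $b\in B^1$. It therefore suffices to prove Theorems~\ref{thm:RHL} and~\ref{thm:RHR} for $\eta\in\K_A$. Fix such an $\eta$ and some $\ell\in\K_B$.

We use the decomposition of Section~\ref{sec:growth} to identify $M^{i,j}$ with $\Gr^{i,j}$, and thus $M$ with $\Gr$ as $\R[\ell]$-modules. Let $g_t$ act on $M^{i,j}$ by $t^{i-j/2}$. Then $g_t$ preserves $P$, and
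\[
|g_tx|_t=|x|_1\quad\text{and}\quad g_t^{-1}(t\ell)g_t=\ell.
\]
Passing from $\eta$ to $g_t^{-1}\eta g_t$ multiplies the component $M^{i,j}\to M^{i+1,j'}$ by $t^{(j'-j-2)/2}$. Passing from $\Q$ to $\Q(g_t-,g_t-)$ multiplies the component on $M^{i,j}\times M^{d-i,j'}$ by $t^{(2d-j-j')/2}$. By Lemma~\ref{lem:formal}, the components with a positive exponent vanish. Hence, as $t\to\infty$,
\begin{equation}\label{eq:limits}
g_t^{-1}\eta g_t\longrightarrow E\quad\text{and}\quad\Q(g_tx,g_ty)\longrightarrow\uQ(x,y),
\end{equation}
where $E$ denotes the operator $\eta\,*$. Note that $E$ commutes with $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:RHR}]
The operators $L_t=g_t^{-1}(\eta+t\ell)g_t$ converge to $L_\infty=E+\ell$. Their lowering operators $\Lambda_t$ and Weyl elements $w_t$ are obtained from those of $\eta+t\ell$ by the same conjugation. By Lemma~\ref{lem:hodge} and Proposition~\ref{prop:estimate}, the operator norm of $\Lambda_t$ with respect to $|\cdot|_1$ is at most $c^2\dim M$. So $\Lambda_t$ converges to some $\Lambda_\infty$ along a sequence $t\to\infty$, and $[L_\infty,\Lambda_\infty]=H$, where $H$ acts on $M^i$ by $2i-d$. Thus $M$ is pure of degree $d$ for $L_\infty$, and its Weyl element $w_\infty$ is the limit of the $w_t$. For any nonzero $x\in M^i$, taking limits along this sequence gives
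\begin{equation}\label{eq:positive}
\begin{split}
(-1)^i\uQ(x,w_\infty x)&=\lim\,(-1)^i\Q(g_tx,g_tw_tx)\\
&=\lim\|g_tx\|_{\eta+t\ell}^2\ \ge\ c^{-2}|x|_1^2\ >\ 0.
\end{split}
\end{equation}

Now suppose that $x\in\Gr^{i,j}$ is killed by $E^{d-j+1}$ and by $\ell^{j-2i+1}$. By the binomial theorem, $x$ is killed by $L_\infty^{d-2i+1}$, so it is primitive for $L_\infty$. By \eqref{eq:sl2} and the binomial theorem again,
\[
w_\infty x=\frac{(E+\ell)^{d-2i}x}{(d-2i)!}=\frac{E^{d-j}\ell^{j-2i}x}{(d-j)!\,(j-2i)!}.
\]
Substituting this into \eqref{eq:positive} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RHL}]
The map $E^{d-j}\colon\Gr^{\bullet,j}\to\Gr^{\bullet,2d-j}[d-j]$ is a homomorphism between pure $\R[\ell]$-modules of degree $j$, so its kernel is pure of degree $j$. A nonzero primitive element $x$ of the kernel, of degree $i$, would satisfy the hypotheses of Theorem~\ref{thm:RHR} together with $E^{d-j}\ell^{j-2i}x=0$, which is impossible. So the map is injective. Its source and target have equal dimensions by Lemma~\ref{lem:formal}(3).
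\end{proof}

\section{Proof of the decomposition theorem}\label{sec:proof}

By Corollary~\ref{cor:C}, replacing $B$ with the subalgebra generated by $C^1$ does not change $P$. We may therefore assume that $\K_B=\K_C$. We keep the notation of Section~\ref{sec:relative}. Each $\Gr^{\bullet,j}$ is a $C$-module, and $E$ commutes with the action of $C$.

\begin{proposition}\label{prop:splitting}
For every $j$, we have $M=P_j\oplus e^\eta P_{2d-j-1}$ as vector spaces. Consequently, the graded $C$-modules $M$ and $\Gr$ are isomorphic.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:RHL}, $E$ is the raising operator of an $\mathfrak{sl}_2$-action on $\Gr$ in which $\Gr^{\bullet,j}$ has weight $j-d$. Let $F$ be the lowering operator. Then $e^F$ preserves each $\Gr^{\bullet,\le j}$, and the Weyl element $\sigma=e^{-F}e^Ee^{-F}$ exchanges $\Gr^{\bullet,j}$ and $\Gr^{\bullet,2d-j}$. Hence
\[
e^E\Gr^{\bullet,<2d-j}=e^F\sigma e^F\Gr^{\bullet,<2d-j}=e^F\Gr^{\bullet,>j}
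\]
is a complement to $e^F\Gr^{\bullet,\le j}=\Gr^{\bullet,\le j}$. Being a complement is an open condition. By \eqref{eq:limits}, the subspace $g_t^{-1}e^\eta g_tP_{2d-j-1}$ is therefore a complement to $P_j$ for large $t$. As $g_t$ preserves $P$, this proves the first statement.

Since $e^\eta$ commutes with $C$, the resulting projection $M\to P_j$ commutes with $C$. Its component of degree zero is a homomorphism of graded $C$-modules that restricts to the identity on $P_j$. Thus every inclusion $P_j\subseteq P_{j+1}$ splits.
\end{proof}

For $j\le d$, let $\Prim^j$ be the kernel of $E^{d-j+1}$ on $\Gr^{\bullet,j}$. The Lefschetz decomposition for $E$ and Proposition~\ref{prop:splitting} give isomorphisms of $C$-modules
\begin{equation}\label{eq:prim}
M\simeq\Gr=\bigoplus_{j\le d}\bigoplus_{s=0}^{d-j}E^s\Prim^j\simeq\bigoplus_{j\le d}\bigoplus_{s=0}^{d-j}\Prim^j[-s].
\end{equation}

\begin{proposition}\label{prop:prim}
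The form $\uQ(x,E^{d-j}y)$ makes $\Prim^j$ a Lefschetz module of degree $j$ over $(C,\K_C)$.
\end{proposition}

\begin{proof}
The form is induced by $\Q(x,\eta^{d-j}y)$ on $P_j$, so it is symmetric, $C$-invariant, and of degree $j$. Property (HL) holds because $\Prim^j$ is a summand of $\Gr^{\bullet,j}$, which is pure of degree $j$ for every element of $\K_C$. Property (HR) is Theorem~\ref{thm:RHR}, and (PD) follows by Lemma~\ref{lem:hodge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with two observations about Lefschetz modules over $(C,\K_C)$.
\begin{enumerate}\itemsep 3pt
\item[(a)] If $(N,\mathscr{R})$ is a Lefschetz module of degree $j$, then $(N[-k],(-1)^k\mathscr{R})$ is a Lefschetz module of degree $j+2k$.
\item[(b)] The kernel and the image of a homomorphism between Lefschetz modules of degree $j$ are Lefschetz modules of degree $j$, and they are direct summands of the source and the target, respectively.
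\end{enumerate}
The first is immediate. For the second, the kernel and the image satisfy (HL) by Section~\ref{sec:pure}, and they inherit (HR). The restricted forms are nondegenerate by Lemma~\ref{lem:hodge}, so the orthogonal complements are complementary $C$-submodules.

By the Krull--Schmidt theorem and \eqref{eq:prim}, each $N_\alpha$ is isomorphic to a summand of a shift of some $\Prim^j$. A summand is the image of an endomorphism, so Proposition~\ref{prop:prim}, (a), and (b) provide a form $\Q_\alpha$ that makes $N_\alpha$ a Lefschetz module. Its degree is the sum of the lowest and highest degrees of $N_\alpha$, namely $d(\alpha)$. The form $-\Q_\alpha$ violates (HR) on $N_\alpha^0\ne0$. This proves (4) for this choice of $\Q_\alpha$, and hence for any choice once (3) is known.

Let $f\colon N_\alpha\to N_\beta[-k]$ be a nonzero homomorphism with $d(\alpha)\le d(\beta)+2k$. Lemma~\ref{lem:vanishing}, applied to any element of $\K_C$, forces $d(\alpha)=d(\beta)+2k$. By (b) and indecomposability, $f$ is an isomorphism. Comparing lowest degrees gives $k=0$, and then $\alpha=\beta$. This proves (2). It also shows that $\Hom_C(N_\alpha,N_\alpha)$ is a finite-dimensional real division algebra, so (1) follows from Frobenius' theorem.

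Finally, any $C$-invariant symmetric form of degree $d(\alpha)$ on $N_\alpha$ can be written as $\Q_\alpha(x,Ty)$, where $T\in\Hom_C(N_\alpha,N_\alpha)$ is self-adjoint for $\Q_\alpha$. Choose $\ell\in\K_C$. The operator $T$ commutes with the Weyl element of $\ell$, so it is also self-adjoint for the inner product $\langle-,-\rangle_\ell$ on $N_\alpha$. It therefore has a real eigenvalue $\lambda$. The element $T-\lambda$ of the division algebra $\Hom_C(N_\alpha,N_\alpha)$ is not invertible, so $T=\lambda$. This proves (3).
\end{proof}

\begin{remark}\label{rem:corollaries}
The four corollaries in the introduction of \cite{AHL} follow formally. By Theorem~\ref{thm:main}(4) and Lemma~\ref{lem:formal}(1), the submodule $P_j$ is the sum of the terms of \eqref{eq:decomposition} with $d(\alpha)+2k\le j$. By Theorem~\ref{thm:main}(2), there are no nonzero homomorphisms between nonisomorphic indecomposable summands of $\Gr^{\bullet,j}$. The isotypic decomposition of $\Gr^{\bullet,j}$ is therefore canonical, and $E$ respects these decompositions. Theorem~\ref{thm:RHL} then holds for each $\alpha$ separately, so $m(\alpha,k)$ is symmetric and unimodal in $k$. This gives \cite[Corollaries 1.6 and 1.8]{AHL}.

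Proposition~\ref{prop:prim} gives \cite[Corollary 1.10]{AHL}. For \cite[Corollary 1.11]{AHL}, let $k\ge0$, and consider the kernel of $\ell^{k+1}$ on $\bigoplus_i\Gr^{i,2i+k}$ with the form $\uQ(x,\ell^ky)$. By the Lefschetz decomposition for $\ell$, it is a summand for the action $*$ of $A$. It satisfies (HL) in degree $d-k$ by Theorem~\ref{thm:RHL}, (HR) by Theorem~\ref{thm:RHR}, and (PD) by Lemma~\ref{lem:hodge}.
\end{remark}

\end{document}
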